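\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\textbf{Weak approximation for torsors under simply connected groups over $p$-adic function fields}}
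\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Borel and Harder, a torsor under a semisimple group over a number field can be prescribed freely at finitely many places. We determine the Killing--Cartan types for which this remains true for all simply connected groups over function fields of $p$-adic curves. It holds, for every $p$, in all types other than $A_3,A_5,A_7,\dots$ and $D_4$, and it fails in each of these. At places of good reduction it holds in every type.
\end{abstract}

\section*{Introduction}

Let $G$ be a semisimple group over a field $K$ and let $S$ be a finite set of places of $K$. We study the surjectivity of the localization map
\[
\lambda_S:H^1(K,G)\to\prod_{v\in S}H^1(K_v,G).
\]
This is a question of weak approximation. Indeed, embed $G$ into $\SL_N$ and put $Y=\SL_N/G$. For any extension $L|K$, the $\SL_N(L)$-orbits on $Y(L)$ are classified by $H^1(L,G)$. They are open when $L=K_v$, and $\SL_N$ has weak approximation. So $\lambda_S$ is surjective if and only if $Y(K)$ is dense in $\prod_{v\in S}Y(K_v)$.

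Over number fields $\lambda_S$ is always surjective, by Borel and Harder \cite{BH}. In this article $K$ is the function field of a smooth projective geometrically integral curve $X$ over a $p$-adic field $k$, and the places are the closed points of $X$. Weak approximation over such fields was studied by Harari, Scheiderer and Szamuely \cite{HSS} for tori, and by Linh \cite{Linh} for homogeneous spaces of $\SL_N$ whose stabilizers are extensions of groups of multiplicative type by unipotent groups. Their methods rest on duality theorems for commutative groups and do not apply to simply connected stabilizers. That case is far from empty: since $K_v$ has cohomological dimension $3$, Kneser's vanishing theorem for $H^1(K_v,G)$ fails. To our knowledge it has not been treated. We settle it type by type.

\begin{thmA}
Let $G$ be an absolutely almost simple simply connected $K$-group. Assume that $G$ is neither of outer type $A_n$ with $n$ odd, nor of type $D_4$. Then $\lambda_S$ is surjective for every finite set $S$ of places.
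\end{thmA}

There is no restriction on $p$, on the isotropy of $G$, or on its reduction. For instance, $\SL_N/G$ has weak approximation for every $K$-group $G$ of type $E_6$, $E_7$ or $E_8$. None of the exceptions can be removed.

\begin{thmB}
Assume that $X$ has a closed point of odd degree, for example $K=k(t)$. In each of the types $A_{2m-1}$ $(m\ge2)$ and $D_4$, there are a simply connected $K$-group $G$ and a finite set $S$ such that $\lambda_S$ is not surjective.
\end{thmB}

In contrast with the case of tori in \cite{HSS}, the failure is always confined to finitely many places.

\begin{thmC}
Let $G$ be a semisimple $K$-group which is simply connected or of inner type. If $G$ has good reduction at every $v\in S$, then $\lambda_S$ is surjective. In particular, $\lambda_S$ is surjective for all $S$ if $G$ is split.
\end{thmC}

We do not determine the exact image of $\lambda_S$ for a group of an excluded type when $S$ contains places of bad reduction.

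The exceptions should be compared with results of Merkurjev \cite{Mer} and Garibaldi \cite{Gar}, who showed that $\SL_N/G$ can have non-constant unramified cohomology of degree $3$ only in outer type $A$ and in type $D_4$. Their results indicate where to look for counterexamples, but our proofs do not use them.

Let us describe the method. Call two $G$-torsors linked if one passes from one to the other by successive twists by torsors under tori, each of which dies in a flasque resolution of its torus. In Section 1 we show that linking at the places of $S$ can be carried out globally. This combines two known tools: the approximation of maximal tori, familiar from the work of Kneser and Harder, and the resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS87}. The main work is in Section 2, where we prove by Bruhat--Tits theory that, under the hypotheses of Theorem A, all $G$-torsors over $K_v$ are linked. The integers attached there to orbits on the affine Dynkin diagram also occur in the study of almost commuting triples by Borel, Friedman and Morgan \cite{BFM}. Section 3 contains the counterexamples.

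\section*{Notation and conventions}

All fields have characteristic zero, cohomology is Galois cohomology, and reductive groups are connected. For a cocycle $z$ with values in $G$, we write ${}_zG$ for the twisted group and $\tau_z:H^1(L,{}_zG)\to H^1(L,G)$ for the twisting bijection.

\textbf{Tori}. We write $X_*(T)$ for the cocharacter lattice of an $L$-torus $T$. The torus is \emph{quasi-trivial} if $X_*(T)$ is a permutation module, and \emph{flasque} if $H^1(L',X_*(T))=0$ for every finite extension $L'|L$. Both properties are preserved by field extensions. By \cite[Lemma 0.6]{CTS87} there is an exact sequence of tori
\begin{equation}\label{res}
1\to T\to R\to P\to1
\end{equation}
with $R$ flasque and $P$ quasi-trivial, both split by the splitting field of $T$. By a theorem of Endo and Miyata, a flasque torus split by a cyclic extension is a direct factor of a quasi-trivial torus \cite[Proposition 2]{CTS77}.

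\textbf{Groups over $p$-adic fields}. Let $\kappa$ be a $p$-adic field with absolute Galois group $\Gamma$. Let $M$ be a reductive $\kappa$-group with Weyl group $W_M$ and cocharacter lattice $\Lambda$. We endow $\Lambda$ with the $*$-action of $\Gamma$, that is, the action preserving the simple coroots. Let $\pi_1(M)$ be the quotient of $\Lambda$ by the coroot lattice. We use two facts.
\begin{itemize}
\item[(K1)] There is a bijection, functorial in $M$, from $H^1(\kappa,M)$ onto the torsion subgroup of the coinvariants $\pi_1(M)_\Gamma$. It turns $\tau_z$ into translation by the class of $z$. For tori it is the Tate--Nakayama isomorphism, and it turns corestriction into the natural map on coinvariants. See \cite[Theorem 1.2]{Kot} and \cite{Bor}.
\item[(K2)] Consider a continuous action of $\Gamma$ on $\Lambda$ which agrees with the $*$-action modulo $W_M$ and has no non-zero invariants in the span of the coroots. Then $\Lambda$ with this action is the cocharacter module of a maximal $\kappa$-torus of $M$. For quasi-split $M$ this is due to Gille \cite{Gil} and Raghunathan \cite{Rag}, and elliptic tori transfer to all inner forms \cite[\S10]{Kot}.
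\end{itemize}
The group $\Gamma$ has at least three non-trivial quadratic characters. Hence, for any $j\ge2$, each character $\Gamma\to\{\pm1\}$ is a product of $j$ non-trivial quadratic characters. Also, two non-trivial quadratic characters take the value $-1$ at a common element, since a group is not the union of two proper subgroups.

\textbf{Function fields}. For a closed point $v$ of $X$, the residue field $\kappa(v)$ is $p$-adic and $K_v\simeq\kappa(v)((t))$. We put $\deg v=[\kappa(v):k]$. A semisimple $K$-group has \emph{good reduction} at $v$ if it extends to a semisimple group scheme over the ring of integers of $K_v$. This is so for almost all $v$.

\section{Elementary classes and approximation of torsors}

\begin{df}
Let $T$ be an $L$-torus. A class in $H^1(L,T)$ is \emph{elementary} if its image in $H^1(L,R)$ is zero, with $R$ as in \eqref{res}.
\end{df}

If $R'$ is flasque, then every extension of $P$ by $R'$ splits, by Shapiro's lemma. So every morphism $T\to R'$ extends to $R$. It follows that the definition is independent of \eqref{res} and that morphisms of tori preserve elementary classes. Clearly the elementary classes form a subgroup, and they are preserved by restriction and corestriction.

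\begin{lem}\label{elem}
Let $T$ be an $L$-torus.
\begin{enumerate}
\item[\rm(1)] If $T$ is split by a cyclic extension, or is the kernel of an epimorphism of quasi-trivial tori, then every class in $H^1(L,T)$ is elementary.
\item[\rm(2)] For $\chi\in H^1(L,X_*(T))$ and $u\in L^\times$, the class $\chi\cup u$ is elementary.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we can choose \eqref{res} with $H^1(L,R)=0$. In (2) the class $\chi$ dies in $H^1(L,X_*(R))=0$.
\end{proof}

\begin{df}
Let $G$ be a reductive $L$-group. A class $\beta\in H^1(L,G)$ is \emph{directly linked} to $\alpha=[z]$ if $\tau_z^{-1}(\beta)$ is the image of an elementary class of some $L$-torus $T\subset{}_zG$. Two classes are \emph{linked} if they are joined by a finite chain of direct links.
\end{df}

The definition does not depend on the choice of $z$, and $T$ may be taken maximal. The relation is symmetric: $T$ is also a subtorus of the new twisted group, and the opposite class leads back to $\alpha$.

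\begin{prop}\label{glob}
Let $G$ be a reductive $K$-group and let $\alpha\in H^1(K,G)$. For each $v\in S$, let $\beta_v\in H^1(K_v,G)$ be linked to $\alpha_v$. Then $(\beta_v)$ lies in the image of $\lambda_S$.
\end{prop}
\begin{proof}
We may assume that the chains have the same length for all $v\in S$, and then, by induction, that they have length one. After twisting we may assume that $\alpha$ is trivial. Thus $\beta_v$ is the image of an elementary class $\xi_v$ of a maximal $K_v$-torus $T_v$ of $G_{K_v}$.

The variety of maximal tori of $G$ is smooth and $K$-rational \cite[Theorem 2.18]{PR}, and the $G(K_v)$-orbits on its $K_v$-points are open. So some maximal $K$-torus $T\subset G$ is $G(K_v)$-conjugate to $T_v$ for all $v\in S$. Conjugation by $G(K_v)$ acts trivially on $H^1(K_v,G)$, so we may assume $T_v=T_{K_v}$.

Choose \eqref{res} over $K$. Then $\xi_v=\partial(x_v)$ for some $x_v\in P(K_v)$. The image of $R(K_v)$ in $P(K_v)$ is open and $P$ has weak approximation. Hence there is $x\in P(K)$ with $\partial(x)_v=\xi_v$ for all $v\in S$. The image of $\partial(x)$ in $H^1(K,G)$ is the required class.
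\end{proof}

For some types no hypothesis on the field is needed.

\begin{prop}\label{AC}
Let $G$ be an absolutely almost simple simply connected $L$-group of type $C_n$, of inner type $A_n$, or of type $A_n$ with $n$ even. Then all classes in $H^1(L,G)$ are linked.
\end{prop}
\begin{proof}
Let $G=\SL_1(A)$ and let $E\subset A$ be a maximal commutative \'etale subalgebra, with norm one torus $T$. Then $H^1(L,T)=L^\times/N(E^\times)$ maps onto $H^1(L,G)=L^\times/\Nrd(A^\times)$, and Lemma \ref{elem}(1) applies.

Let $G=\operatorname{Sp}(A,\sigma)$ with $\deg A=2n$. Classes in $H^1(L,G)$ are represented by invertible symmetric elements $s\in A$, modulo $s\sim bs\sigma(b)$ \cite[\S29.D]{KMRT}. Each equivalence class is Zariski dense in the space of symmetric elements. So we may assume that $E_0=L[s]$ is \'etale of degree $n$ and that its centralizer $C$ is a quaternion algebra over $E_0$, on which $\sigma$ is the canonical involution. Choose a quadratic \'etale $E_0$-subalgebra $E\subset C$. Then the class of $s$ comes from the torus $T\subset G$ defined by $N_{E/E_0}=1$, and Lemma \ref{elem}(1) applies again.

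Finally let $G=\SU(B,\tau)$, where $B$ has odd degree over a quadratic field extension $L'$ of $L$. By \cite[(29.18)]{KMRT},
\begin{equation}\label{SU}
H^1(L,G)=\{(s,y)\in B^\times\times L'^\times:\ \tau(s)=s,\ \Nrd(s)=N_{L'/L}(y)\}/\sim,
\end{equation}
where $(s,y)\sim(bs\tau(b),\Nrd(b)y)$ for $b\in B^\times$. As before we may assume that $E_0=L[s]$ is \'etale of degree $\deg B$. Put $E=E_0\otimes_LL'$. The pair $(s,y)$ then comes from a class $\xi$ of the torus $T$ defined in $E$ by $N_{E/E_0}=N_{E/L'}=1$. Let $L_1$ be a field factor of $E_0$ of odd degree, and write $E_0\otimes L_1=L_1\times E_1$. Over $L'$, the torus $T$ is the norm one torus of $E|L'$. Over $L_1$, it is the kernel of the norm from $E_1\otimes_LL'$ to $E_1$. By Lemma \ref{elem}(1), the image of $\xi$ in $H^1(L,R)$ dies over two extensions of coprime degrees. Hence $\xi$ is elementary.
\end{proof}

\section{Linking torsors via Bruhat--Tits theory}

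In this section $\kappa$ is a $p$-adic field, $\CO=\kappa[[t]]$ and $F=\kappa((t))$. Let $F^\nr$ be the maximal unramified extension of $F$ and $\CO^\nr$ its ring of integers. We identify $\operatorname{Gal}(F^\nr|F)$ with $\Gamma$. By Proposition \ref{glob}, Theorem A follows from the next result.

\begin{thm}\label{local}
Let $G$ be an absolutely almost simple simply connected $F$-group, neither of outer type $A_n$ with $n$ odd nor of type $D_4$. Then all classes in $H^1(F,G)$ are linked.
\end{thm}

The facts on buildings recalled below can be found in \cite{BT2,BT3,Tits}.

\subsection{Moving the fixed point}

Let $G$ be a semisimple $F$-group. By Steinberg's theorem, $H^1(F,G)=H^1(\Gamma,G(F^\nr))$. A cocycle $z$ defines the \emph{$z$-action} $\sigma*x=z_\sigma\sigma(x)$ of $\Gamma$ on the building of $G$ over $F^\nr$, and this action has a fixed point. The group ${}_zG$ contains an $F$-torus $T$ which becomes a maximal split torus over $F^\nr$. The apartment of such a torus is stable under the $z$-action. For $\chi\in X_*(T)$, the element $\chi(t)$ acts on it as the translation by $-\chi$.

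\begin{lem}\label{move}
Let $y$ be a point of the apartment of $T$ such that $\sigma*y-y\in X_*(T)$ for all $\sigma\in\Gamma$. Then $[z]$ is linked to a class $[z']$ such that the $z'$-action fixes $y$.
\end{lem}
\begin{proof}
The map $\sigma\mapsto\chi_\sigma=\sigma*y-y$ is a cocycle with values in $X_*(T)$. Put $z'_\sigma=\chi_\sigma(t)z_\sigma$. Then the $z'$-action fixes $y$, and the class of $(\chi_\sigma(t))$ is elementary by Lemma \ref{elem}(2).
\end{proof}

\begin{prop}\label{special}
Assume that $G$ splits over $F^\nr$, and let $x_0$ be a special vertex whose $G(F^\nr)$-orbit is $\Gamma$-stable. Then every class in $H^1(F,G)$ is linked to a class $[z']$ such that the $z'$-action fixes $x_0$.
\end{prop}
\begin{proof}
Given $z$, choose $T$ as above and a point $y$ of its apartment in the orbit of $x_0$. Then $\sigma*y$ lies in the same apartment and the same orbit. So it is conjugate to $y$ under the normalizer of $T$. Since $y$ is special, $\sigma*y-y\in X_*(T)$. Apply Lemma \ref{move}, and replace the resulting cocycle by a cohomologous one to bring $y$ to $x_0$.
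\end{proof}

\begin{proof}[Proof of Theorem C]
Let $v\in S$ and $F=K_v$. Let $\CG$ be a semisimple $\CO$-model of $G$, with special fibre $M$. Then $G$ splits over $F^\nr$, and $\CG(\CO^\nr)$ is the stabilizer of a $\Gamma$-fixed special vertex. By Proposition \ref{special}, every class in $H^1(F,G)$ is linked to one coming from $H^1(\CO,\CG)=H^1(\kappa,M)$.

If $G$ is simply connected, this set is trivial by (K1). If $G$ is of inner type, then by (K2) the group $M$ has an unramified maximal torus $\bar T$ on which Frobenius acts as a Coxeter element. The finite group $X_*(\bar T)_\Gamma$ maps onto $\pi_1(M)$. So every class of $M$ comes from $\bar T$, all of whose classes are elementary by Lemma \ref{elem}(1). The torus $\bar T$ lifts to a subtorus $\bar T\times_\kappa\CO$ of $\CG$. In both cases all classes in $H^1(F,G)$ are therefore linked to the trivial one, and Proposition \ref{glob} applies.
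\end{proof}

\subsection{Classes attached to a facet}

From now on $G$ is absolutely almost simple and simply connected. Let $\Delta$ be its affine Dynkin diagram over $F^\nr$. The nodes of $\Delta$ are the types of the vertices of the building, and the \emph{type} of a facet is the set of types of its vertices. The group $G(F^\nr)$ preserves types and is transitive on the facets of a given type. In particular all $z$-actions induce the same action of $\Gamma$ on $\Delta$.

The cocharacter lattice $\Lambda$ of a maximal $F^\nr$-split torus is generated by the coroots $\alpha_i^\vee$, $i\in\Delta$. They satisfy a single relation
\begin{equation}\label{rel}
\textstyle\sum_{i\in\Delta}n_i\alpha_i^\vee=0,
\end{equation}
where the $n_i$ are positive integers with greatest common divisor $1$. We endow $V=\Lambda\otimes\R$ with a scalar product invariant under the Weyl group. For a $\Gamma$-orbit $\Theta\subset\Delta$, put
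\[
m_\Theta=\textstyle\sum_{i\in\Theta}n_i,\qquad
\CH_\Theta=\{[z]\in H^1(F,G):\text{the $z$-action stabilizes a facet of type }\Theta\}.
\]
Every $z$-action stabilizes some facet, hence also a face of it whose type is a single orbit. So the sets $\CH_\Theta$ cover $H^1(F,G)$.

Let the $z$-action stabilize a facet $f$ of type $\Theta$. Let $\CG_f$ be the corresponding parahoric $\CO$-model of ${}_zG$, and let $M$ be the reductive quotient of its special fibre. We use the following facts.
\begin{itemize}
\item[(B1)] The stabilizer of $f$ is $\CG_f(\CO^\nr)$, and $H^1(\Gamma,\CG_f(\CO^\nr))=H^1(\kappa,M)$.
\item[(B2)] The group $M$ has cocharacter lattice $\Lambda$ and simple coroots $\alpha_i^\vee$, $i\notin\Theta$. Its $*$-action is induced by the action of $\Gamma$ on $\Delta$. Its parabolic $\kappa$-subgroups correspond to the stable facets whose closure contains $f$.
\item[(B3)] A maximal torus $\bar T\subset M$ lifts to a subtorus $\bar T\times_\kappa\CO$ of $\CG_f$. Its generic fibre is maximal split over $F^\nr$, and its apartment contains $f$.
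\end{itemize}
By (B1) and the transitivity on facets of type $\Theta$, the set $\CH_\Theta$ is the image of $H^1(\kappa,M)$ under $\tau_z$. By (B2), \eqref{rel} and (K1),
\begin{equation}\label{cyc}
H^1(\kappa,M)=\pi_1(M)_\Gamma\simeq\Z/m_\Theta,\quad\text{generated by $\alpha_j^\vee$ for any $j\in\Theta$.}
\end{equation}
We say that $\CH_\Theta$ is \emph{connected} if any two of its elements are linked. This is automatic if $m_\Theta=1$. The next two lemmas show how to prove that $\CH_\Theta$ is connected and how to pass from one orbit to another.

\begin{lem}\label{conn}
Suppose given an action of $\Gamma$ on $\Lambda$ as in {\rm(K2)}, an element $\sigma\in\Gamma$, and an element $\mu\in\Lambda$ which generates $\pi_1(M)_\Gamma$ and is orthogonal to $V^\sigma$. Then $\CH_\Theta$ is connected.

In particular, $\CH_\Theta$ is connected if there is such an action with $V^\sigma=0$ for some $\sigma$. This is the case if $\Gamma$ acts trivially on $\Delta$.
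\end{lem}
\begin{proof}
Let $\bar T\subset M$ realize the action, and let $\kappa'$ be the fixed field of $\sigma$ in the splitting field of $\bar T$. Since $\mu$ is orthogonal to $V^\sigma$, it is torsion in $\Lambda/(\sigma-1)\Lambda$. So it defines a class in $H^1(\kappa',\bar T)$, which is elementary by Lemma \ref{elem}(1). Its corestriction is elementary and maps to a generator of \eqref{cyc}. Thus every class in $H^1(\kappa,M)$ comes from an elementary class of $\bar T$. By (B3), every element of $\CH_\Theta$ is directly linked to $[z]$.

If $\Gamma$ acts trivially on $\Delta$, then $M$ is semisimple of inner type, and we take the unramified action in which Frobenius is a Coxeter element of $W_M$.
\end{proof}

Let $\Theta'\neq\Theta$ be another orbit. Let $\varpi_i$, $i\notin\Theta$, be the fundamental weights of the root system of $M$, and put $\varpi=\sum_{i\in\Theta'}\varpi_i$. Denote by $d(\Theta,\Theta')$ the order of $\varpi$ modulo the root lattice of $M$.

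\begin{lem}\label{meet}
Assume that $\CH_\Theta$ is non-empty.
\begin{enumerate}
\item[\rm(1)] If $d(\Theta,\Theta')=1$, then $\CH_\Theta\subset\CH_{\Theta'}$.
\item[\rm(2)] If $d(\Theta,\Theta')$ divides the order of $m_{\Theta'}/m_\Theta$ in $\Q/\Z$, then $\CH_\Theta$ meets $\CH_{\Theta'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $[z]\in\CH_\Theta$ and let $M$ be as above. Its adjoint group is the twist of a quasi-split group $M^*$ by a class $\nu\in H^1(\kappa,M^*)=\pi_1(M^*)_\Gamma$. Put $b(M)=\langle\varpi,\nu\rangle\in\Q/\Z$. This element is killed by $d(\Theta,\Theta')$.

We claim that $[z]\in\CH_{\Theta'}$ if $b(M)=0$. Adding a multiple of a coroot indexed by $\Theta'$, we can then represent $\nu$ by a cocharacter on which $\varpi$ vanishes. Let $L^*\subset M^*$ be the standard Levi subgroup obtained by deleting $\Theta'$. The group $\pi_1(L^*)_\Gamma$ has rank one, and its torsion subgroup is the kernel of $\varpi$. By (K1), the class $\nu$ comes from $H^1(\kappa,L^*)$. So $M$ has a parabolic $\kappa$-subgroup of the corresponding type. By (B2), the $z$-action stabilizes a facet of type $\Theta\cup\Theta'$. This proves the claim, and (1).

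For $j\in\Theta$, the number $\langle\varpi,\alpha_j^\vee\rangle$ is independent of $j$, because $\varpi$ is $\Gamma$-invariant. Pairing $\varpi$ with \eqref{rel} gives
\[
m_\Theta\langle\varpi,\alpha_j^\vee\rangle+m_{\Theta'}=0.
\]
Hence twisting by the generator of \eqref{cyc} changes $b(M)$ by $-m_{\Theta'}/m_\Theta$. Under the hypothesis of (2), a suitable multiple of the generator brings $b(M)$ to $0$.
\end{proof}

We also need some field extensions with which to build tori.

\begin{lem}\label{fields}
Let $E|\kappa$ be a finite extension, with absolute Galois group $\Gamma_E$.
\begin{enumerate}
\item[\rm(1)] If $[E:\kappa]=2$, there are $\sigma\in\Gamma\setminus\Gamma_E$ and at least two quadratic characters $\psi$ of $\Gamma_E$ with $\psi(\sigma^2)=-1$.
\item[\rm(2)] If $[E:\kappa]=3$, there are a cubic field extension $E'|E$ and $\sigma\in\Gamma$ acting as a $9$-cycle on the $\kappa$-embeddings of $E'$.
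\end{enumerate}
\end{lem}
\begin{proof}
If $\sigma$ permutes the $\kappa$-embeddings of $E$ cyclically, then $(\cores\psi)(\sigma)=\psi(\sigma^{[E:\kappa]})$ for every character $\psi$ of $\Gamma_E$.

(1) On quadratic characters, corestriction is the norm $E^\times/E^{\times2}\to\kappa^\times/\kappa^{\times2}$. Its image has index $2$, so it is non-trivial. Choose $\psi$ with $\cores\psi\ne1$, and $\sigma\notin\Gamma_E$ with $(\cores\psi)(\sigma)=-1$. A second character is obtained by multiplying $\psi$ by a quadratic character of $\Gamma$ which is non-trivial on $\Gamma_E$.

(2) If $E|\kappa$ is unramified, take $E'$ unramified. If it is ramified and $p\neq3$, then $E=\kappa(\pi^{1/3})$ for a uniformizer $\pi$. Take $E'=\kappa(\pi^{1/9})$ and let $\sigma$ generate the tame inertia. If $p=3$, then $\kappa^\times/\kappa^{\times3}$ has order at least $9$, while the kernel of its map to $E^\times/E^{\times3}$ has order at most $3$. By local class field theory, $\Gamma_E$ has a cubic character $\psi$ with $\cores\psi\ne1$. The elements acting as $3$-cycles on the embeddings of $E$ generate a subgroup of index at most $2$ in $\Gamma$. So one of them, $\sigma$, satisfies $\psi(\sigma^3)\neq1$. Take for $E'$ the field cut out by $\psi$.
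\end{proof}

\subsection{Proof of Theorem \ref{local}}

By Proposition \ref{AC}, we may assume that $G$ has type $B_n$ $(n\ge3)$, $D_n$ $(n\ge5)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$.

Suppose that $G$ splits over $F^\nr$ and that $\Gamma$ fixes a special node $i$ of $\Delta$. By Proposition \ref{special}, every class is linked to an element of $\CH_{\{i\}}$. Since $n_i=1$, this set is a single point, and we are done. This covers the types $G_2$, $F_4$ and $E_8$. \emph{We exclude this situation from now on.}

In the types $B$ and $D$ we use coordinates. Put $r=n$ if $G$ splits over $F^\nr$. Otherwise $G$ has type $D_n$, we call it \emph{ramified}, and we put $r=n-1$. Then $V=\R^r$, $\Delta=\{0,\dots,r\}$, and $\alpha_j=\alpha_j^\vee=e_j-e_{j+1}$ for $1\le j\le r-1$. The remaining data are as follows.
\[
\begin{array}{c|c|c|c}
 &\alpha_0&\alpha_r&(n_0,\dots,n_r)\\ \hline
B_n&-e_1-e_2&e_r&(1,1,2,\dots,2,1)\\
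D_n\text{ split over }F^\nr&-e_1-e_2&e_{r-1}+e_r&(1,1,2,\dots,2,1,1)\\
D_n\text{ ramified}&-e_1&e_r&(1,2,\dots,2,1)
\end{array}
\]
We write $\Theta_j$ for the orbit of the node $j$, and $\CH_j=\CH_{\Theta_j}$.

\medskip\noindent\textbf{Case 1: types $B$ and $D$, when $\Gamma$ does not exchange the two ends of $\Delta$.}
By our exclusion, $\Gamma$ exchanges the two nodes of each fork. It does so through a non-trivial quadratic character, acting on $e_1$ for the left fork and on $e_r$ for the right fork. Thus $m_{\Theta_j}=2$ for $1\le j\le r-1$.

For $\Theta=\Theta_j$ with $1\le j\le r-1$, the root system of $M$ has two blocks, in the coordinates $e_1,\dots,e_j$ and $e_{j+1},\dots,e_r$. Each block has type $D$ or $B$, according as its end of $\Delta$ is a fork or not. Let $\Gamma$ act on each $e_i$ through a non-trivial quadratic character $\chi_i$, chosen so that the product of the $\chi_i$ over a block of type $D$ is the character of its fork. This action is as in (K2). Take $\sigma$ with $\chi_j(\sigma)=\chi_{j+1}(\sigma)=-1$, and $\mu=\alpha_j^\vee$. By Lemma \ref{conn}, the sets $\CH_1,\dots,\CH_{r-1}$ are connected.

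Suppose that $G$ has type $B_n$ or is ramified. Then $m_{\Theta_r}=1$ and $d(\Theta_j,\Theta_r)=2$ for $1\le j\le r-1$. By Lemma \ref{meet}(2), each non-empty $\CH_j$ meets $\CH_r$, which has at most one element. In the ramified case there is one more orbit, $\Theta_0$, and $\CH_0\subset\CH_1$ because $\varpi=e_1$ is a root of $M$. So all classes are linked.

Suppose now that $G$ has type $D_n$ and splits over $F^\nr$. For $1\le j\le n-3$, the weights $\varpi$ attached to $(\Theta_j,\Theta_{j+2})$ and to $(\Theta_{j+2},\Theta_j)$ are $\pm(e_{j+1}+e_{j+2})$, and they are roots of the respective groups $M$. Hence $\CH_j=\CH_{j+2}$. Since $n\ge5$, we get $H^1(F,G)=\CH_1\cup\CH_4$. It remains to link an element $[z]$ of $\CH_4$ to an element of $\CH_1$.

The barycentre of the facet of type $\Theta_j$ of the standard alcove is $y_j=\frac12(e_1+\dots+e_j)$. For $\Theta=\Theta_4$, choose the above characters so that $\chi_1$ is the character of the left fork and $\chi_2\chi_3\chi_4=1$. By (K2) and (B3), there is an apartment on which the $z$-action fixes $y_4$ and has linear part $\diag(\chi_i)$. Then
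\[
\sigma*y_1-y_1=\sum_{2\le i\le4,\ \chi_i(\sigma)=-1}e_i .
\]
This sum has an even number of terms, so it lies in $\Lambda$. Lemma \ref{move} links $[z]$ to an element of $\CH_1$.

\medskip\noindent\textbf{Case 2: type $D$, when $\Gamma$ exchanges the two ends of $\Delta$.}
Let $\Gamma_E$ be the subgroup of index $2$ preserving each end, and let $\chi_E$ be the corresponding character. In the $*$-action, an element outside $\Gamma_E$ acts by $e_i\mapsto-e_{r+1-i}$, followed, if $\Delta$ has forks, by possible sign changes of $e_1$ and $e_r$.

Let $j\le r/2$ be a node with $n_j=2$, so that $\Theta_j=\{j,r-j\}$. Write $V=V_1\oplus V_0\oplus V_2$, where $V_1$ and $V_2$ are spanned by the first $j$ and the last $j$ basis vectors. The root system of $M$ has type $A$ on $V_0$. On each of $V_1$ and $V_2$ it has type $B_j$ if $G$ is ramified, and type $D_j$ with $j\ge2$ otherwise.

Choose $\sigma$ and $\psi$ as in Lemma \ref{fields}(1). Let $\Gamma_E$ act on $e_1,\dots,e_j$ through non-trivial quadratic characters $\chi_1,\dots,\chi_j$ with $\chi_j=\psi$. In type $D_j$ we require their product to be the character by which $\Gamma_E$ acts on the left fork. This is possible; for $j=2$ one uses that there are two choices for $\psi$. Let $\Gamma$ act on $V_1\oplus V_2$ by the induced representation, and on $V_0$ by the scalar $\chi_E$. This action is as in (K2).

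Now $\sigma=-1$ on $V_0$, and $\sigma^2=-1$ on the plane spanned by $e_j$ and $e_{r+1-j}$. The vector $e_{j+1}$ lies in $V_0$ if $2j<r$, and equals $e_{r+1-j}$ if $2j=r$. So $\alpha_j^\vee$ is orthogonal to $V^\sigma$, and $\CH_j$ is connected.

Put $c=\lfloor r/2\rfloor$ and assume $j<c$. The orbit $\Theta_c$ is the middle of the diagram of type $A$ on $V_0$. If $r$ is odd, then $d(\Theta_j,\Theta_c)=1$. If $r$ is even, then $d(\Theta_j,\Theta_c)=2$ and $m_{\Theta_c}/m_{\Theta_j}=1/2$. In both cases $\CH_j$, if non-empty, meets $\CH_c$.

Finally, let $\Theta$ be an orbit of nodes with $n_i=1$. Then $\Delta\setminus\Theta$ has type $A$. Put $j=1$ if $G$ is ramified and $j=2$ otherwise. Since $n\ge5$, the orbit $\Theta_j$ consists of two distinct nodes placed symmetrically in $\Delta\setminus\Theta$. So $d(\Theta,\Theta_j)=1$ and $\CH_\Theta\subset\CH_j$. Thus all classes are linked.

\medskip\noindent\textbf{Case 3: type $E_6$, not split over $F^\nr$.}
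Here $\Delta$ is a chain $0,1,2,3,4$ with $(n_i)=(1,2,3,4,2)$, and $\Gamma$ acts trivially on it. So each $\CH_{\{i\}}$ is connected. For $i=1,2,3,4$, the component of $\Delta\setminus\{i\}$ containing $0$ has type $A_1$, $A_2$, $A_3$, $C_4$ respectively, and $d(\{i\},\{0\})=n_i$. By Lemma \ref{meet}(2), each non-empty $\CH_{\{i\}}$ meets $\CH_{\{0\}}$.

\medskip\noindent\textbf{Case 4: type $E_6$, split over $F^\nr$.}
By our exclusion, $\Gamma$ permutes the three arms of $\Delta$ transitively. The orbits are the set $\Theta'$ of the three ends, the set $\Theta''$ of their neighbours, and the centre $\Theta_c$. The integers $m_\Theta$ are $3$, $6$ and $3$ respectively.

For $\Theta_c$, the group $M$ has type $A_2^3$, and the stabilizer $\Gamma_E$ of an arm fixes that arm pointwise. Take $E'$ and $\sigma$ as in Lemma \ref{fields}(2). Identify $V$ with the kernel of the natural map from the permutation representation on the embeddings of $E'$ to that on the embeddings of $E$. This gives an action as in (K2) with $V^\sigma=0$. So $\CH_{\Theta_c}$ is connected.

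For $\Theta'$, the group $M$ has type $D_4$ and $d(\Theta',\Theta_c)=1$. So $\CH_{\Theta'}\subset\CH_{\Theta_c}$.

For $\Theta''$, the group $M$ has type $A_1^4$. The product $w$ of its four reflections commutes with the $*$-action. Choose a non-trivial quadratic character $\chi$ different from the sign of the permutation of the arms. Multiply the $*$-action by the homomorphism $\Gamma\to\langle w\rangle$ defined by $\chi$. There is an element $\sigma$ with $\chi(\sigma)=-1$ which permutes the arms cyclically. Its cube is $-1$ on the span of the coroots of $M$, and it is a rotation of order $3$ on the orthogonal plane. So $V^\sigma=0$ and $\CH_{\Theta''}$ is connected. If non-empty, it meets $\CH_{\Theta_c}$, since $d(\Theta'',\Theta_c)=2$ and $m_{\Theta_c}/m_{\Theta''}=1/2$.

\medskip\noindent\textbf{Case 5: type $E_7$.}
The diagram is the chain $0,1,3,4,5,6,7$, with $(n_i)=(1,2,3,4,3,2,1)$, together with the node $2$ attached to $4$, with $n_2=2$. By our exclusion, $\Gamma$ reverses the chain through the character $\chi_E$ of a quadratic extension $E$. For $\Theta=\{2\}$, $\{0,7\}$, $\{1,6\}$, the group $M$ has type $A_7$, $E_6$, $A_1^2D_4$ respectively, and Lemma \ref{meet}(1) gives
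\[
\CH_{\{2\}}\subset\CH_{\{0,7\}}\subset\CH_{\{4\}},\qquad \CH_{\{1,6\}}\subset\CH_{\{4\}}.
\]

For $\Theta=\{3,5\}$, the group $M$ has type $A_2^3$. The product of simple reflections $w=(s_0s_1)(s_7s_6)(s_2s_4)$ has order $3$ and commutes with the $*$-action. Multiply the $*$-action by an unramified surjection $\Gamma\to\langle w\rangle$. The new action has cyclic image of order $6$, and a generator has no non-zero fixed vector. So $\CH_{\{3,5\}}$ is connected. If non-empty, it meets $\CH_{\{4\}}$, since $d(\{3,5\},\{4\})=3$ and $m_{\{4\}}/m_{\{3,5\}}=2/3$.

It remains to prove that $\CH_{\{4\}}$ is connected. Here $M$ has type $A_3\times A_3\times A_1$. Identifying weights with coweights, we have $-\alpha_4^\vee=\varpi_3+\varpi_5+\varpi_2$. Let $I$ and $I'$ be the $W_M$-orbits of $\varpi_3$ and $\varpi_5$. Each consists of four vectors with sum zero, and the $*$-action exchanges them through $\chi_E$. For $\varepsilon\in I$ and $\varepsilon'\in I'$, the vector $\mu=\varepsilon+\varepsilon'+\varpi_2$ lies in $\Lambda$ and generates $\pi_1(M)_\Gamma$.

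Take $\sigma$ and $\psi$ as in Lemma \ref{fields}(1), and a quartic field extension $E'|E$ containing the field cut out by $\psi$. Let $\Gamma$ permute $I\cup I'$ as it permutes the eight embeddings of $E'$, with $I$ and $I'$ lying over the two embeddings of $E$. Let it act on $\varpi_2$ by $\chi_E$. This action is as in (K2). The element $\sigma$ exchanges $I$ and $I'$, and $\sigma^2$ has no fixed point on them. So $\sigma$ is an $8$-cycle or a product of two $4$-cycles. In the first case $V^\sigma=0$. In the second, $V^\sigma$ is spanned by the difference of the sums over the two cycles, and $\mu$ is orthogonal to it if we take $\varepsilon$ and $\varepsilon'$ in different cycles. Lemma \ref{conn} applies in both cases.

This completes the proof of Theorem \ref{local}, and hence of Theorem A.\qed

\begin{rmk}
Proposition \ref{glob} uses no property of $K$ other than the independence of the places in $S$. So Theorems A and C hold for any field $K$ and any finite set of inequivalent discrete valuations of $K$ whose residue fields are $p$-adic.
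\end{rmk}

\section{A reciprocity obstruction in types $A_{2m-1}$ and $D_4$}

We prove Theorem B. Let $v$ be a closed point of $X$ of odd degree, let $t\in K$ be a uniformizer at $v$, and let $S$ be the set of zeros and poles of $t$. Let $\Sigma$ be the set of closed points of odd degree. Since principal divisors have degree zero,
\begin{equation}\label{deg}
\textstyle\sum_{w\in\Sigma}w(f)\equiv0\pmod 2\qquad\text{for all }f\in K^\times .
\end{equation}

Let $Q$ be the quaternion division algebra over $k$. For $w\in\Sigma$ it remains a division algebra over $\kappa(w)$. So non-zero reduced norms of matrices over $Q\otimes K_w$ have even valuation. Choose $a,b\in k^\times$ such that none of $a$, $b$ and $c=ab$ is a square. Every quadratic extension of $k$ embeds into $Q$, so there are pure quaternions $i_a,i_b,i_c$ with squares $a,b,c$.

In both types we shall construct a group $G$ and maps $\epsilon_w:H^1(K_w,G)\to\Z/2$, for $w\in\Sigma$, with the following properties:
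\begin{enumerate}
\item[(i)] $\epsilon_w=0$ for $w\notin S$;
\item[(ii)] $\sum_{w\in\Sigma}\epsilon_w(\alpha_w)=0$ for every $\alpha\in H^1(K,G)$;
\item[(iii)] $\epsilon_v$ is not constant.
\end{enumerate}
This suffices. Indeed, choose $\beta_v$ with $\epsilon_v(\beta_v)\ne\epsilon_v(1)$, and let $\beta_w$ be trivial for the other $w\in S$. By (i), a preimage of $(\beta_w)$ under $\lambda_S$ and the trivial class would give different sums in (ii).

\subsection{Type $A_{2m-1}$}

Let $L=K(\sqrt t)$ and $B=M_m(Q\otimes_kL)$ with $m\ge2$. Let $\tau_0$ be the unitary involution of $B$ given by transposition, quaternion conjugation and $\sqrt t\mapsto-\sqrt t$. The matrices
\[
h_0=\diag(\sqrt t\,i_a,1,\dots,1),\qquad h_1=\diag(\sqrt t\,i_b,\sqrt t\,i_c,1,\dots,1)
\]
are fixed by $\tau_0$. Put $\tau(x)=h_0\tau_0(x)h_0^{-1}$ and $G=\SU(B,\tau)$. The description \eqref{SU} holds in every degree, and also when the centre is split. We set
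\[
\epsilon_w(s,y)=w(N_{L/K}(y))\bmod 2 .
\]
This is well defined, since the norm to $K_w$ of a reduced norm of $B\otimes K_w$ is a reduced norm of $Q\otimes K_w$. It is the local invariant of the degree $3$ class $(N_{L/K}(y))\cup[Q]$.

Property (ii) follows from \eqref{deg}. For (i), let $w\in\Sigma\setminus S$, so that $w$ is unramified in $L$. If $w$ is inert, norms from $L\otimes K_w$ have even valuation. If $w$ splits, then $N_{L/K}(y)=\Nrd(s)$ is the reduced norm of a matrix over $Q\otimes K_w$, so its valuation is even again. For (iii), the element $s=h_1h_0^{-1}$ is fixed by $\tau$, and
\[
\Nrd(s)=\frac{t^2bc}{-ta}=-tb^2=N_{L/K}(b\sqrt t).
\]
So $\epsilon_v(s,b\sqrt t)=1$, whereas $\epsilon_v(1,1)=0$.

\subsection{Type $D_4$}

We use skew-hermitian forms over $Q$ with its canonical involution. The discriminant of a diagonal form $\langle x_1,\dots,x_n\rangle$, with $x_i$ pure, is the square class of $\prod x_i^2$. The forms
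\[
h_0=\langle i_a,\ ti_a,\ ti_b,\ ti_b\rangle,\qquad h_1=\langle i_b,\ i_c,\ ti_b,\ ti_c\rangle
\]
have trivial discriminant. Let $G=\operatorname{Spin}(h_0)$, a group of inner type $D_4$.

Let $h$ be a form of rank $4$ and trivial discriminant. The Tits algebras of $\operatorname{Spin}(h)$ are $Q$ and the two components $C^\pm(h)$ of the Clifford algebra. They have exponent at most $2$, and $[C^+(h)]+[C^-(h)]=[Q]$ by \cite[(9.14)]{KMRT}. Let $C(h)$ be the common class of $C^\pm(h)$ modulo $[Q]$. A $G$-torsor defines such a form $h$, with $C(h)=C(h_0)$.

The reduced norm of a Gram matrix of $h$ is a square $f^2$. A change of basis multiplies $f$ by a reduced norm, up to sign, and scaling $h$ multiplies $f$ by a fourth power. So $\epsilon_w(h)=w(f)\bmod2$ depends only on the similarity class of $h$ over $K_w$. This defines $\epsilon_w$ on $H^1(K_w,G)$, and (ii) follows from \eqref{deg}.

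Let $w\in\Sigma$ and write $K_w=\kappa(w)((\pi))$. Diagonalizing and applying Hensel's lemma, we get $h\simeq h'\perp\pi h''$ over $K_w$, with $h'$ and $h''$ defined over $\kappa(w)$ and $\disc h'=\disc h''$. We claim that
\begin{equation}\label{cliff}
\epsilon_w(h)\equiv\operatorname{rank}h''\pmod2,\qquad C(h)=(\pi,\disc h'')\quad\text{in }\Br(K_w)/\langle[Q]\rangle .
\end{equation}
The first formula is clear. For the second, extend scalars to the function field of the conic of $Q$, which kills exactly $\langle[Q]\rangle$ in $\Br(K_w)$. There $h'$ and $h''$ correspond to quadratic forms $q'$ and $q''$ of even dimension, with the same discriminants as $h'$ and $h''$. In the Witt ring,
\[
q'\perp\pi q''=(q'\perp q'')-\langle1,-\pi\rangle q''.
\]
Hence $C(h)=C(h'\perp h'')+(\pi,\disc h'')$. The first term vanishes, because the $2$-torsion of $\Br\kappa(w)$ is generated by $[Q]$. This proves \eqref{cliff}.

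To prove (i), let $w\in\Sigma\setminus S$ and let $h$ come from a $G$-torsor over $K_w$. Since $t$ is a unit at $w$, we have $C(h)=C(h_0)=0$. Taking residues in \eqref{cliff} shows that $\disc h''$ is trivial, and hence so is $\disc h'$. A form of rank one over the division algebra $Q\otimes\kappa(w)$ has non-trivial discriminant. So the rank of $h''$ is neither $1$ nor $3$, and $\epsilon_w(h)=0$.

To prove (iii), apply \eqref{cliff} at $v$ with $\pi=t$. It gives $C(h_0)=C(h_1)=(t,a)$. So we may label the components in such a way that $C^\pm(h_1)\simeq C^\pm(h_0)$ over $K_v$. With this labelling, $h_1$ defines a class in $H^1(K_v,G^{\rm ad})$. Its coboundary in $H^2(K_v,\mu_2\times\mu_2)$ is the difference of the Tits classes \cite[\S31]{KMRT}, which is zero. So the class lifts to $\beta_v\in H^1(K_v,G)$, whose form is similar to $h_1$. Then $\epsilon_v(\beta_v)=0$, whereas $\epsilon_v(h_0)=1$. This completes the proof of Theorem B.\qed

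\end{document}
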